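\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[Sharp bounds for derivatives of complexity functions]{Sharp bounds for derivatives of complexity functions, and the complexity of strictly ergodic subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how large the discrete derivative of the complexity function of an infinite word $w$ can be. If $p_w(n)=O(n^\alpha)$ then $p_w'(n)=O(n^{\alpha-1}\log n)$. For $1<\alpha<3$ we also have $p_w'(n)=O(p_w(n)/n^\varepsilon)$ with $\varepsilon=\max\{2-\alpha,1-\alpha/3\}$. Both bounds are attained.

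Next, we show that $p_w(n)=O(n^3)$ forces $p_w(n+1)/p_w(n)\to1$, and that this fails, even for strictly ergodic subshifts, once $n^3$ is multiplied by any function tending to infinity.

Finally, we prove that every non-decreasing submultiplicative function exceeding $n$ is asymptotically equivalent to the complexity function of a strictly ergodic subshift, with no error factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite words and their complexity}
For an infinite word $w$ over a finite alphabet, $p_w(n)$ denotes the number of its distinct factors of length $n$. The complexity $p_\X$ of a subshift $\X$ is defined in the same way. Such a function is submultiplicative, and unless it is bounded it is increasing and exceeds $n$ \cite{MH}.

Write $f\preceq g$ if $f(n)\leq Cg(Dn)$ for some constants $C,D$ and all large $n$, and $f\sim g$ if $f\preceq g\preceq f$. Greenfeld, Moreira and Zelmanov \cite{GMZ1} showed that up to $\sim$ the complexity of a recurrent word obeys no further constraint. In \cite{GMZ2} they took up two finer problems: the size of the discrete derivative
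$$p'(n)=p(n)-p(n-1),$$
and the possible complexities of strictly ergodic subshifts. Both were pursued further in their joint work with Leemann \cite{GLMZ}. We give optimal results on each.

\subsection{Discrete derivatives and Cassaigne's question}
Cassaigne \cite{Cas1,Cas2} proved that if $p_w(n)\leq an$ then $p_w'$ is bounded, with a bound cubic in $a$. He also proved that $p_w(n)=O(n^\alpha)$ implies $p_w'(n)=O(n^{3\alpha-3})$, and asked whether the exponent can be lowered to $\alpha-1$. By \cite[Theorems 1.1 and 1.2]{GMZ2}, the estimate $p_w'(n)=O(p_w(n)/n)$ can fail at complexity arbitrarily close to linear, and $p_w'(n)\geq p_w(n)/n^\varepsilon$ can hold infinitely often at polynomial complexity. The proof of \cite[Theorem 1.2]{GLMZ} gives words with $p_w(n)=O(n^\alpha)$ and $p_w'(n)\geq cn^{\alpha-1}\log n$ infinitely often. To our knowledge, Cassaigne's upper bounds had not been improved. We prove two general inequalities.

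\begin{thm}\label{thm:ineq}
There is an absolute constant $C$ such that the complexity function $p$ of every aperiodic infinite word, and of every infinite $\Z$-subshift, satisfies for all $n\geq4$
\begin{align}
p'(n+1)&\leq C\,\frac{p(2n)}{n}\,\log\frac{2p(n)}{n},\label{eq:first}\\
p'(n+1)&\leq C\,\frac{p(n)}{n}\left(p(2n)^{1/3}+\Big(\frac{p(2n)}{n}\Big)^{1/2}\right).\label{eq:second}
\end{align}
\end{thm}

Call $\phi\colon\N\to[2,\infty)$ \emph{$K$-regular}, or just \emph{regular}, if it is non-decreasing and $\phi(2n)\leq K\phi(n)$ for all $n$. The first inequality gives the optimal form of Cassaigne's theorem.

\begin{thm}\label{thm:log}
Let $\phi$ be $K$-regular. There are $c,C>0$, depending only on $K$, such that:
\begin{enumerate}[(a)]
\item If $w$ is aperiodic and $p_w(n)\leq n\phi(n)$ for all $n$, then $p_w'(n)\leq C\phi(n)\log\phi(n)$ for all $n$.
\item Some recurrent word has $p_w(n)\leq Cn\phi(n)$ for all $n$, and $p_w'(n)\geq c\,\phi(n)\log\phi(n)$ infinitely often.
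\end{enumerate}
\end{thm}

Thus the right bound is $a\log a$ when $p_w(n)\leq an$, and it is $n^{\alpha-1}\log n$ when $p_w(n)=O(n^\alpha)$ with $\alpha>1$. In particular, the examples of \cite{GLMZ} are extremal. We next determine by how much $p_w'(n)$ can exceed $p_w(n)/n$.

\begin{thm}\label{thm:ratio}
Let $\phi(n)=O(n^2)$ be regular, and put
$$\psi(n)=\min\{\phi(n),(n\phi(n))^{1/3}\}.$$
\begin{enumerate}[(a)]
\item If $p_w(n)=O(n\phi(n))$ then $p_w'(n)=O\big(\psi(n)\,p_w(n)/n\big)$.
\item Suppose that $\phi(n)=O(\sqrt n)$, or that $\phi(n)=2n^{\alpha-1}$ with $\frac32<\alpha<3$. Then there are $c>0$ and a recurrent word with $p_w(n)=O(n\phi(n))$ and $p_w'(n)\geq c\,\psi(n)\,p_w(n)/n$ infinitely often.
\end{enumerate}
\end{thm}

For slowly growing $\phi$ this is the sharp form of \cite[Theorem 1.1]{GMZ2}. For powers it is the sharp form of \cite[Theorem 1.2]{GMZ2}: given $0<\varepsilon<1$, the least $\alpha$ for which $p_w(n)=O(n^\alpha)$ is compatible with $p_w'(n)\neq o(p_w(n)/n^\varepsilon)$ is
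$$\alpha=\max\{2-\varepsilon,\ 3-3\varepsilon\}.$$

\subsection{The cubic threshold}
When does $p_w'(n)/p_w(n)$ tend to zero? As recorded in \cite{GLMZ}, this was known for $p_w(n)=O(n^\alpha)$ with $\alpha<\frac43$, while \cite[Theorem 1.5]{GLMZ} gives a recurrent counterexample of complexity $n^{3+o(1)}$. We close the gap.

\begin{thm}\label{thm:cubic}
\begin{enumerate}[(a)]
\item If an infinite word or a $\Z$-subshift has complexity $p(n)=O(n^3)$, then $p'(n)/p(n)\to0$.
\item There is an absolute constant $c>0$ such that, whenever $\omega(n)\to\infty$, some strictly ergodic subshift has $p_\X(n)\leq n^3\omega(n)$ for all large $n$ and $p_\X'(n)\geq c\,p_\X(n)$ infinitely often.
\end{enumerate}
\end{thm}

For $\Z$-subshifts of subexponential complexity, $p'/p\to0$ is equivalent to Benjamini--Schramm convergence of the Rauzy graphs (\cite{LNSV}; see \cite[Section 1]{GLMZ}). So $n^3$ is the exact threshold for that convergence as well.

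\subsection{Complexity of strictly ergodic subshifts}
For non-decreasing submultiplicative $f$, \cite[Theorem 1.3]{GMZ2} provides a strictly ergodic subshift with $f(n)\preceq p_\X(n)\preceq nf(n)$. For unbounded $f$, \cite[Theorem 1.8]{GLMZ} achieves $p_\X(n)\sim nf(n)$ with a cube-free subshift; see \cite{CL} for related minimal examples. The form $nf(n)$ misses, for instance, every function whose ratio to $n$ is unbounded but does not tend to infinity. We show that strict ergodicity imposes no restriction.

\begin{thm}\label{thm:ergodic}
Let $f\colon\N\to\N$ be non-decreasing, with $f(n)\geq n+1$ and $f(2n)\leq f(n)^2$ for all $n$. Then there is a strictly ergodic subshift $\X\subseteq\{0,1\}^\Z$ with $p_\X\sim f$.
\end{thm}

Every unbounded complexity function satisfies these hypotheses, so this characterizes the complexity functions of minimal and of strictly ergodic subshifts up to $\sim$. Applied to $f(n)+n$, it turns the multiplicative error of \cite{GMZ2} into an additive one. Our subshifts are not cube-free.

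\subsection{Methods}
Inequality \eqref{eq:first} adapts a counting argument of Kempa and Kociumaka \cite[Section 3]{KK} for the Burrows--Wheeler transform, and the ideas behind Lemma \ref{lem:marks}(a)--(c) are theirs. The new ingredient, which yields \eqref{eq:second} and Theorem \ref{thm:cubic}(a), is to compare branching at the two ends of a factor. Our examples place variable words on both sides of a long fixed word, as do those of \cite{GMZ2,GLMZ}.

In Theorem \ref{thm:ergodic}, we pack words together when $f$ grows slowly and slide them inside runs when $f$ jumps, as in \cite{GMZ1}. Minimality and unique ergodicity follow the scheme of \cite[Section 5]{GMZ2}. The long runs of zeros in \cite{GMZ1} rule out minimality, and we replace them by periodic runs whose periods grow slowly.

\section{Conventions and preliminaries}

Logarithms are to base $2$. We write $u[i,j]$ for the factor of $u$ occupying positions $i,\dots,j$, and $L(n)$ for the words of length $n$ in a language $L$. An infinite word is \emph{aperiodic} if it is not eventually periodic. A factor is \emph{right} (\emph{left}) \emph{special} if it has at least two one-letter extensions to the right (left).

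Put $\Delta(n)=p'(n+1)=p(n+1)-p(n)$. This is the sum over $u\in L(n)$ of the number of right extensions of $u$ minus one, so it is at least the number of right special factors of length $n$. For $\Z$-subshifts the same holds on the left. For aperiodic words and infinite $\Z$-subshifts, $\Delta(n)\geq1$ and $p(n)>n$. Note that
\begin{equation}\label{eq:convert}
\Delta(n)\geq\rho\,p(n)\quad\Longrightarrow\quad p'(n+1)\geq\frac{\rho}{1+\rho}\,p(n+1).
\end{equation}

A subshift is \emph{strictly ergodic} if it is minimal and uniquely ergodic. It is uniquely ergodic if and only if the frequency of each word in the factors of length $n$ converges uniformly to a constant as $n\to\infty$ \cite{Oxt}.

\section{Upper bounds on discrete derivatives}\label{sec:upper}

Given an aperiodic $w\in\Sigma^\N$, consider the bi-infinite word $\cdots\#\#w$, where $\#$ is a new letter. Its complexity is $p_w(n)+n\leq2p_w(n)$ and its derivative is $p_w'(n)+1$. It therefore suffices to prove Theorems \ref{thm:ineq} and \ref{thm:cubic}(a) for an infinite $\Z$-subshift. Fix one, with language $L$. Fix $n\geq4$ and put
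$$m=\lfloor n/4\rfloor,\qquad Q=p(n),\qquad P=p(2n).$$

\subsection{Branching on the right}
For $|v|\leq n-m$, let $\nu(v)$ be the number of words in $L(n-m)$ with prefix $v$. Let $J$ be the set of the $m$ integers in $[n-2m,n-m)$.

Take $u\in L(n)$ and $j\in J$, and let $v$ be the suffix of $u$ of length $j$. Among the letters $c$ with $uc\in L$, choose one, $c_0$, that maximizes $\nu(vc)$. For every other such letter $c$, we call $(u,c,j)$ a \emph{mark} with \emph{tail} $vc$. Thus
\begin{equation}\label{eq:half}
1\leq\nu(vc)\leq\nu(vc_0)\qquad\text{and}\qquad\nu(vc)\leq\nu(v)/2.
\end{equation}
The mark has \emph{class} $i$ if $2^i\leq\nu(vc)<2^{i+1}$. Let $M_i$ be the number of marks of class $i$. Each $j$ contributes $\Delta(n)$ marks, so
\begin{equation}\label{eq:total}
m\Delta(n)=\sum_{i\geq0}M_i.
\end{equation}

\begin{lem}\label{lem:marks}
\begin{enumerate}[(a)]
\item If the tails of two marks of the same class are prefixes of a common word, then they are equal.
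\item $M_i\leq P$.
\item $M_i=0$ if $2^i>Q/m$.
\item The marks of class $i$ have at most $2^{1-i}Q$ distinct tails.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise one tail $vc$ is a prefix of $v'$, where $v'c'$ is the other tail. Then $\nu(v'c')\leq\nu(v')/2\leq\nu(vc)/2$, and the classes differ.

(b) For each mark of class $i$, choose $z=xucy\in L(n+m)$ with $|vcy|=n-m$. This is possible since $0\leq n-m-j-1\leq m-1$. The tail is a prefix of the suffix of $z$ of length $n-m$. By (a), $z$ determines $j$, and hence the mark.

(c) Consider a mark. The words $vc$ and $vc_0$ cannot have periods $q\leq m$ and $q_0\leq m$ respectively, since $j\geq2m$ would then give
$$c=v[j+1-q]=v[j+1-q-q_0]=v[j+1-q_0]=c_0.$$
Let $x$ be one of the two with no period $\leq m$. For each of the $\nu(x)$ words $xy\in L(n-m)$ and each $0\leq t<m$, choose a word of $L(n)$ in which $xy$ starts at position $t+1$. Two occurrences of $x$ cannot be at distance between $1$ and $m$, so these words are distinct. Hence $\nu(vc)\leq\nu(x)\leq Q/m$.

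(d) The words $x$ with $\nu(x)\geq2^i$ form a rooted tree under the prefix order. Distinct leaves have disjoint sets of extensions in $L(n-m)$, so there are at most $2^{-i}Q$ leaves. By \eqref{eq:half}, each tail of class $i$ is a vertex that has a sibling. In a rooted tree, the number of such vertices is at most twice the number of leaves.
\end{proof}

\subsection{Branching on the left}
Since $\sum_{k=2m}^{3m-1}\Delta(k)\leq Q$, we can fix $k$ with
\begin{equation}\label{eq:k}
2m\leq k<3m,\qquad\Delta(k)\leq Q/m.
\end{equation}
For each $x\in L(k)$ fix a letter $\lambda(x)$ with $\lambda(x)x\in L$. The other $\Delta(k)$ words of $L(k+1)$ are called \emph{exceptional}. The \emph{depth} of a mark $(u,c,j)$ is the least $d\in[1,m]$ such that $u[d,d+k]$ is exceptional, or $\infty$ if there is none. If $t\leq m$ and the depth exceeds $t$, then the first $t$ letters of $u$ can be recovered from the remaining ones by applying $\lambda$ repeatedly.

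For each mark and each $1\leq t\leq m$, fix an extension of $uc$ in $L$ by $t-1$ letters to the right, and delete its first $t$ letters. We call the resulting word of $L(n)$ the \emph{$t$-shift} of the mark. It begins with $(uc)[t+1,n+1]$, and its suffix of length $j+t$ begins with the tail.

\begin{lem}\label{lem:depth}
Let $1\leq D\leq m$. Among the marks of class $i$,
\begin{enumerate}[(a)]
\item at most $2^{1-i}DQ^2/m$ have depth $\leq D$;
\item at most $\lceil m/D\rceil Q$ have depth $>D$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $k+j\geq n$, the exceptional word $u[d,d+k]$ and the tail together cover $(uc)[d,n+1]$. So a mark is determined by its depth, this exceptional word and its tail. Apply \eqref{eq:k} and Lemma \ref{lem:marks}(d).

(b) Split $J$ into $\lceil m/D\rceil$ intervals of at most $D$ elements, and fix one of them, with largest element $e-1$. Send each mark under consideration with $j$ in this interval to its $(e-j)$-shift $z\in L(n)$. The suffix of $z$ of length $e$ begins with the tail, so $z$ determines $j$ by Lemma \ref{lem:marks}(a). The $e-j\leq D$ deleted letters are recovered using $\lambda$. Hence the map is injective.
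\end{proof}

\begin{cor}\label{cor:M}
For every $i\geq0$,
\begin{align}
M_i&\leq\min\big\{P,\ 4\cdot2^{-i/2}Q^{3/2}+2^{1-i}Q^2/m\big\},\label{eq:M1}\\
M_i&\leq3\cdot2^{-i/3}\,Q\,\big(P^{1/3}+(P/m)^{1/2}\big).\label{eq:M2}
\end{align}
\end{cor}

\begin{proof}
By Lemma \ref{lem:marks}(c) we may assume that $2^i\leq Q$. Then \eqref{eq:M1} follows from Lemma \ref{lem:marks}(b) and Lemma \ref{lem:depth} with $D=\lceil m\sqrt{2^i/Q}\,\rceil$, using $\lceil m/D\rceil\leq2m/D$. For \eqref{eq:M2}, use $\min\{P,A+B\}\leq P^{1/3}A^{2/3}+P^{1/2}B^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
We have $m\geq n/7$ and $Q>n$. By \eqref{eq:total} and Lemma \ref{lem:marks}(b),(c), $m\Delta(n)\leq P(1+\log(Q/m))$, which gives \eqref{eq:first}. Summing \eqref{eq:M2} over $i$ gives \eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:log}(a) and \ref{thm:ratio}(a)]
The first is immediate from \eqref{eq:first} and regularity; for $n\leq4$ use $p'(n)\leq p(n)$. In the second we may assume that $w$ is aperiodic. As $\log(2x)\leq2x$, inequality \eqref{eq:first} gives $\Delta(n)=O(\phi(n)p(n)/n)$. As $p(2n)=O(n^3)$, we have $(p(2n)/n)^{1/2}=O(p(2n)^{1/3})$, so \eqref{eq:second} gives $\Delta(n)=O((n\phi(n))^{1/3}p(n)/n)$.
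\end{proof}

\section{Words with large discrete derivatives}

\subsection{Construction}
We work over $\{0,1,2\}$. For a finite word $G$, let $p_G$ be the complexity of $\cdots00G00\cdots$, so that $p_G(n)\leq|G|+n$. Call $G$ \emph{$\ell$-sparse} if any two of its non-zero letters are at distance at least $\ell$.

\begin{lem}\label{lem:glue}
Suppose that an $\ell$-sparse word $G(\ell)$ is given for every $\ell\geq1$. Then there are $1=\ell_1<\ell_2<\cdots$ and a recurrent word $w$ containing every $G_k=G(\ell_k)$, such that $\ell_{k+1}\geq|G_k|$ and
$$p_w(n)\leq p_{G_k}(n)+6n\qquad\text{for }\ell_k\leq n\leq\ell_{k+1}.$$
\end{lem}

\begin{proof}
Let $u_0$ be empty, $u_k=u_{k-1}0^{\ell_k}G_k0^{\ell_k}u_{k-1}$ and $\ell_{k+1}=|u_k|$. The limit $w$ of the $u_k$ is recurrent. A factor of length $n\leq\ell_{k+1}$ either has exactly one non-zero letter, which leaves $2n$ possibilities, or occurs in $\cdots00u_k00\cdots$. In the latter word, at most $2(|u_{k-1}|+n)\leq4n$ positions of the factor meet a copy of $u_{k-1}$. The factors in the other positions are counted by $p_{G_k}(n)$.
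\end{proof}

In the two proofs below we construct $G=G(\ell)$. Implied constants never depend on $\ell$.

\subsection{The logarithmic factor}

\begin{proof}[Proof of Theorem \ref{thm:log}(b)]
For $N\geq1$, let $h\geq2$ satisfy $\phi(N)<2^h\leq2\phi(N)$. Regularity gives $h=O(\log N)$ as $N\to\infty$, so we can choose $N$ with $d=\lfloor N/h\rfloor\geq\ell$. Then $N/2\leq hd\leq N$. Let $G$ be the image of
$$\prod_{r\in\{1,2\}^h}r\,0^h\,r\,0^h$$
under the substitution $c\mapsto c\,0^{d-1}$.

We claim that $p_G(n)=O(n\phi(n))$, with a constant depending only on $K$. For $n\geq hd$, this follows from $|G|=4hd\,2^h\leq8Kn\phi(n)$. For $n\leq hd$, put $j=\lceil n/d\rceil$. A factor of length $n$ has at most $j$ non-zero letters, spaced exactly $d$ apart, so $p_G(n)\leq2^{j+1}n$. This settles the case $n\leq d$. If $d<n\leq hd$, then $N/n\leq4h/j\leq4(1+h-j)$, and so
$$2^j\leq2\cdot2^{j-h}\phi(N)\leq2K\,2^{-(h-j)}\big(4(1+h-j)\big)^{\log K}\phi(n)=O(\phi(n)).$$

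For $1\leq i<h$, consider the images under the substitution of the words
$$r_{h-i+1}\cdots r_h\ 0^h\ r_1\cdots r_{h-i-1}.$$
The letter $r_{h-i}$ does not appear, so each image can be followed in $G$ by both $1$ and $2$. We obtain $(h-1)2^{h-1}\geq\frac14\phi(N)\log\phi(N)$ distinct right special factors of length $(2h-1)d$, and $\ell\leq(2h-1)d<2N$. Lemma \ref{lem:glue} and regularity complete the proof.
\end{proof}

\subsection{Derivatives compared with complexity}

\begin{proof}[Proof of Theorem \ref{thm:ratio}(b)]
We use parameters $h,N,\delta$ and $\gamma_1\leq\dots\leq\gamma_{h-1}$, and we put
$$a=2^h,\qquad T=1+\sum_{i<h}\gamma_i,\qquad S=\sum_{i<h}2^{-i}\gamma_i.$$
\begin{enumerate}[(i)]
\item If $\phi(n)=O(\sqrt n)$, take $h=1$, $N$ large and $\delta=\lfloor\phi(N)\rfloor$.
\item If $\phi(n)=2n^{\alpha-1}$ with $\frac32<\alpha<3$, take $h$ large, $N=\lceil a^{3/(2\alpha-3)}\rceil$, $\delta=\lfloor N^{1-\alpha/3}\rfloor$ and $\gamma_i=\ell\lceil2^{i/(\alpha-1)}\rceil$.
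\end{enumerate}
In both cases
\begin{equation}\label{eq:par1}
a\delta^2=O(N),\qquad a^2\delta=O(\phi(N)),\qquad\psi(N)=O(a\delta).
\end{equation}
For $N$ large enough we also have $\ell,T,\delta\leq N$ and $S\leq\delta$. This is clear in (i). In (ii), $T=O(\ell N^{(2\alpha-3)/(3\alpha-3)})=o(N)$. If $\alpha<2$ then $S\leq T=O(\ell N^{1/3})=o(\delta)$, and if $\alpha\geq2$ then $S\leq2\ell h=o(\delta)$.

Let $X$ consist of the $a$ words $r_10^{\gamma_1-1}r_2\cdots0^{\gamma_{h-1}-1}r_h$ with $r_i\in\{1,2\}$. They have length $T$. Let $Y$ consist of their reversals, and put
$$G=0^{4N}\prod_{x\in X,\ y\in Y,\ N\leq t<N+\delta}x\,0^t\,y\,0^{4N}.$$

We claim that $p_G(n)=O(n\phi(n))$. For $n\geq N$, use $|G|=O(a^2\delta N)$ and \eqref{eq:par1}. For $n\leq N$, a factor of length $n$ meets at most one of the displayed words $x,y$. There are $2n+1$ words with at most one non-zero letter, which settles case (i). In case (ii), let $i$ be the number of gaps $\gamma_{i'}$ smaller than $n$. A factor with two or more non-zero letters involves only $r_1,\dots,r_{i+1}$. It has $O(n+\gamma_1+\dots+\gamma_i)=O(n)$ possible positions relative to $x$ or $y$, and $2^i\leq\gamma_i^{\alpha-1}\leq n^{\alpha-1}$. The claim follows.

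Now let $n=2T+N+\delta-2$, so that $N\leq n<4N$. Let $y^-$ denote $y$ without its last letter. The $a^2\delta/2$ words $0^{N+\delta-1-t}x\,0^t\,y^-$ are distinct right special factors of length $n$.

On the other hand, a factor of length $n$ meets at most one block $x0^ty$. There are $O(aN)$ factors that miss $x$ or $y$, and at most $a^2\delta^2$ that contain a whole block. Every other factor omits exactly the first $b$ letters of $x$, or exactly the last $b$ letters of $y$, where $1\leq b<T$. For $\gamma_i$ values of $b$, the omitted part contains exactly $i$ non-zero letters. So there are at most $2a^2\delta S$ such factors. By \eqref{eq:par1}, $p_G(n)=O(aN)$.

The word given by Lemma \ref{lem:glue} therefore has $p_w(n)=O(n\phi(n))$. At the length just considered, it has $\Delta(n)\geq c\,a\delta\,p_w(n)/N$ for a fixed $c>0$. We conclude by \eqref{eq:par1}, \eqref{eq:convert} and regularity.
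\end{proof}

\section{The cubic threshold}

\subsection{At most cubic complexity}
Inequality \eqref{eq:second} already covers $p(n)=o(n^3)$. To reach $O(n^3)$, we show that jumps of $p$ at small lengths obstruct jumps at much larger ones.

\begin{proof}[Proof of Theorem \ref{thm:cubic}(a)]
The bounded case is trivial, so we use the setting of Section \ref{sec:upper}, with $P=O(n^3)$. Suppose that $\Delta(n)\geq cQ$ for infinitely many $n$, where $c>0$.

Apply $\min\{P,A\}\leq P^{2/3}A^{1/3}$ in \eqref{eq:M1} and sum over $i$. By \eqref{eq:total},
$$\frac{\Delta(n)}{Q}=O\Big((n^2/Q)^{1/2}+(n^2/Q)^{1/3}\Big).$$
So $Q=O(n^2)$ for these $n$. By \eqref{eq:k}, there is a constant $K$ such that $\Delta(k)\leq Kk$ for infinitely many $k$. Put $\sigma(t)=\min_{\kappa\geq t}\Delta(\kappa)\geq1$. Each such $k$ has $\sum_{k/2<t\leq k}1/\sigma(t)\geq1/(2K)$, and hence
\begin{equation}\label{eq:diverge}
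\sum_{t\geq1}\frac1{\sigma(t)}=\infty.
\end{equation}

Fix $i,D,H$. For $t\leq H$ choose $\kappa_t\geq t$ with $\Delta(\kappa_t)=\sigma(t)$. Let $n$ be so large that $m$ exceeds $D$, $H$ and all the $\kappa_t$. Let $\mathcal M$ be the set of marks of class $i$ and depth at most $D$. To a mark $(u,c',j)\in\mathcal M$ and an integer $1\leq t\leq H$, assign the pair $(z,e)$, where $z$ is the $t$-shift and $e=j+t$. There are at most $2mQ$ possible pairs.

By Lemma \ref{lem:marks}(a), $(z,e)$ determines $j$ and thus $t$. We claim that it arises from at most $2D\sigma(t)$ marks. If the depth is $d$, then $u[d+1,d+k]$ is left special, and so is its prefix of length $\kappa_t$. The left special words of length $\kappa_t$ have at most $2\Delta(\kappa_t)$ left extensions in total, so there are at most $2\sigma(t)$ possibilities for $u[d,d+\kappa_t]$. Since $\kappa_t\geq t$, this word and $z$ determine $(uc')[d,n+1]$. The first $d-1$ letters are recovered using $\lambda$. This proves the claim, and therefore
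$$|\mathcal M|\sum_{t=1}^H\frac1{2D\sigma(t)}\leq2mQ.$$
Together with Lemma \ref{lem:depth}(b), this gives
$$\limsup_{n\to\infty}\frac{M_i}{mQ}\leq\frac1D+4D\Big(\sum_{t=1}^H\frac1{\sigma(t)}\Big)^{-1}.$$
Let $H\to\infty$, using \eqref{eq:diverge}, and then let $D\to\infty$. We find that $M_i/(mQ)\to0$ for each fixed $i$. By \eqref{eq:M2}, $M_i/(mQ)=O(2^{-i/3})$ uniformly in $n$. Dominated convergence in \eqref{eq:total} now gives $\Delta(n)/Q\to0$, a contradiction.
\end{proof}

\subsection{Construction}
We turn to Theorem \ref{thm:cubic}(b). Replacing $\omega(n)$ by $\inf_{n'\geq n}\omega(n')^{1/2}$ for large $n$, we may assume that $\omega$ is non-decreasing and aim only for $p_\X(n)=O(n^3\omega(n))$.

Let $\Sigma=\{0,1,2\}$. We will choose non-empty words $g_i$, and set
$$t_0=0,\qquad t_{i+1}=t_i\,g_i\,t_i.$$
Some indices will be declared \emph{active}. If $i_1<\dots<i_r$ are the active indices below $i$, put
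$$X_i=\Sigma\,t_{i_1}\Sigma\cdots\Sigma\,t_{i_r}\Sigma,\qquad Y_i=\Sigma\,t_{i_r}\Sigma\cdots\Sigma\,t_{i_1}\Sigma.$$
Each set consists of $3^{r+1}$ words of a common length $T_i$. By induction, $T_i\leq|t_i|$.

The choices are made in stages. Stage $k$ starts at an index $h_k$, with $h_0=0$. Write
$$N_k=|t_{h_k}|,\qquad a_k=|X_{h_k}|,\qquad G_k=X_{h_k}\,t_{h_k}\,Y_{h_k}.$$
We maintain the inequalities
\begin{equation}\label{eq:aN}
2^kN_k\leq a_k\leq3\cdot2^kN_k,
\end{equation}
which hold for $k=0$. Let the $a_k^2$ words $g_{h_k},g_{h_k+1},\dots$ run through $G_k$, and let all later $g_i$ of the stage be the letter $0$. As $|g_i|\leq3N_k$, throughout the stage we have
\begin{equation}\label{eq:tlength}
|t_{h_k+j}|+3N_k\leq4\cdot2^jN_k.
\end{equation}
Choose a large $e_k>h_k+a_k^2$. The active indices of the stage are those in $[h_k,e_k)$, so $a_{k+1}=3^{e_k-h_k}a_k$. Let $h_{k+1}$ be the first index $i\geq e_k$ with $3\cdot2^{k+1}|t_i|\geq a_{k+1}$.

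By \eqref{eq:tlength}, $|t_{e_k}|/a_{k+1}\to0$ as $e_k\to\infty$. So we can choose $e_k$ such that
\begin{equation}\label{eq:stage}
N_{k+1}\geq(k+2)|t_{e_k}|\geq(k+2)T_{h_{k+1}}\qquad\text{and}\qquad\omega(N_{k+1})\geq4^{k+1}.
\end{equation}
In particular $h_{k+1}>e_k$. Since $|t_{i+1}|\leq3|t_i|$ when $g_i=0$, the inequalities \eqref{eq:aN} persist. Let $\X$ consist of the bi-infinite words all of whose factors occur in some $t_i$. Every $t_i$ occurs in $\X$.

\begin{lem}\label{lem:connect}
Let $h_k<i\leq h_{k+1}$ and $l\geq i$. Then $t_l=t_ic_1t_i\cdots c_rt_i$, where each $c_j$ lies in $\Sigma\cup X_i\cup Y_i\cup G_k$. If $i=h_{k+1}$, the set $G_k$ is not needed.
\end{lem}

\begin{proof}
Use induction on $l$. The word $g_l$ is a letter, or lies in $G_k$ (only if $l<h_{k+1}$), or lies in some $G_{k'}$ with $i\leq h_{k'}\leq l$. In the last case $g_l=xvy$, where $x\in X_i$, $y\in Y_i$, and $v$ consists of words $t_j$ with $i\leq j\leq l$ separated by single letters.
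\end{proof}

\subsection{Complexity bounds}

\begin{proof}[Proof of Theorem \ref{thm:cubic}(b)]
By Lemma \ref{lem:connect} and \eqref{eq:stage}, for $k\geq1$ every point of $\X$ consists of copies of $t_{h_k}$ separated by words of length at most $N_k/(k+1)$. Hence $\X$ is minimal. Moreover, the frequency of a word $x$ in every sufficiently long factor is within $O(1/k+|x|/N_k)$ of its frequency in $t_{h_k}$. Hence $\X$ is uniquely ergodic.

Let $|t_{i-1}|<n\leq|t_i|$, where $h_k<i\leq h_{k+1}$ and $k\geq1$. Every factor of length $n$ occurs in some $t_ict_i$ with $c$ as in Lemma \ref{lem:connect}, and $|t_i|,|c|\leq5n$. Also $n>2^{i-1}$, so $|X_i|\leq3^{i+1}\leq9n^2$. By \eqref{eq:aN} and \eqref{eq:stage}, $a_k^2\leq9n^2\omega(n)$. Thus
$$p_\X(n)=O\big(n(|X_i|+a_k^2)\big)=O(n^3\omega(n)).$$

Now fix $k\geq1$. Write $h,N,a,T$ for $h_k,N_k,a_k,T_{h_k}$, and take $n=N+2T-1<2N<|t_{h+1}|$. Deleting the last letter of the words of $G_k$ gives $a^2/3$ right special factors of length $n$. By \eqref{eq:convert}, it remains to show that $p_\X(n)=O(a^2)$ with an absolute constant.

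Apply Lemma \ref{lem:connect} with $i=h+1$. Since $|X_{h+1}|=3a$, the words $t_ict_i$ with $c\notin G_k$ have $O(aN)$ factors of length $n$. For $c=xt_hy\in G_k$, the factors that miss $x$ or $y$ also number $O(aN)$ in total. Note that $aN\leq a^2$.

As $n<|c|$, every remaining factor omits exactly the first $b$ letters of $x$, or exactly the last $b$ letters of $y$, where $1\leq b<T$. For $|t_{i_j}|+1$ values of $b$, the omitted part contains exactly $j$ of the free letters, and $3^j=|X_{i_j}|$. By \eqref{eq:tlength} and \eqref{eq:aN}, the number of these factors is at most
$$2a^2\sum_{i'\text{ active}}\frac{|t_{i'}|+1}{|X_{i'}|}\leq2a^2\sum_{k'\geq0}\sum_{j\geq0}\frac{4\cdot2^jN_{k'}}{3^ja_{k'}}\leq48a^2.\qedhere$$
\end{proof}

\section{Strictly ergodic subshifts}

Let $f$ be as in Theorem \ref{thm:ergodic}. The sequence $2^{-j}\log f(2^j)$ is non-increasing. If its limit is positive, then $f\sim2^n$, and we may take any strictly ergodic binary subshift of positive entropy; these exist by \cite{Gri}. So assume that the limit is zero. Replacing $f$ by $8\cdot2^{\lceil\log f\rceil}$ preserves the hypotheses and the equivalence class. We may thus assume that the values of $f$ are powers of $2$ and that $f(n)\geq8n$.

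\subsection{Construction}
We build sets $W_k\subseteq\{0,1\}^{n_k}$ of size $s_k$, where $n_k,s_k\geq4$ are powers of $2$ and $F_k=n_ks_k$ satisfies
\begin{equation}\label{eq:inv}
f(n_k/2)\leq F_k\leq f(n_k).
\end{equation}
Every word of $W_k$ will be a factor of a word of $W_{k+1}$. To begin, choose $n_0$ so large that $s_0=f(n_0)/n_0\leq2^{n_0/2-2}$. Let $W_0$ consist of $s_0$ words from $110\{00,10\}^{n_0/2-2}0$.

Once $W_k$ is defined, we select $a_k\in W_k$, which will be a prefix of every word of $W_{k+1}$. Order words by length and then lexicographically. Choose $a_0$ arbitrarily. For $k\geq1$, choose $a_k$ to contain the first word of $W_0\cup\dots\cup W_k$ that is not a factor of $a_{k-1}$. Then every word of $\bigcup_kW_k$ is a factor of some $a_l$.

We also select \emph{fillers} $b_0,b_1,\dots$. Let $b_0$ be the letter $0$. Put $k_1=0$, and let $k_{t+1}$ be the first index $k$ with $n_k\geq n_{k_t}^2$. For $t\geq1$, choose $b_t\in W_{k_t}\setminus\{a_{k_t}\}$. For $k_t\leq k<k_{t+1}$, put
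$$u_k=b_{t-1},\qquad u_k'=b_t,$$
and let $z_k,z_k'$ be the powers of $u_k,u_k'$ of length $n_k$. Note that $|u_k|\leq\sqrt{n_k}$.

We now construct $W_{k+1}$. We drop the index $k$ from $n,s,F,u,z,z'$, and distinguish two cases.
\begin{itemize}
\item \emph{Slow case:} $f(32n)<16F$. Let $M$ be the least power of $2$ with $f(Mn)\geq16F$, and put $F_{k+1}=16F$.
\item \emph{Fast case:} $f(32n)\geq16F$. Let $M\geq32$ be the least power of $2$ with $f(Mn)\leq F^{M/32}$, and put $F_{k+1}=f(Mn)$.\end{itemize}
In the fast case, $M$ exists because $2^{-j}\log f(2^j)\to0$. Put $n_{k+1}=Mn$ and $s_{k+1}=F_{k+1}/n_{k+1}$. In both cases \eqref{eq:inv} holds for $k+1$, so $s_{k+1}\geq4$ is a power of $2$. Moreover,
\begin{equation}\label{eq:room}
M\geq32,\qquad s_{k+1}\leq F^{M/32},\qquad s_{k+1}M/16\geq s.
\end{equation}

With $r=n/|u|\geq\sqrt n$, consider the following set of words of length $4n$:
$$\mathcal D=\{z\,u^i\,x\,u^{r-i}\,z\ :\ x\in W_k\setminus\{a_k\},\ 0\leq i\leq r\}.$$
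No $x\in W_k$ begins with $u$. Indeed, $x$ begins with $1$, and with $a_l$ for every $l<k$, whereas $u=0$ or $u\in W_l\setminus\{a_l\}$ for some $l<k$. So different pairs $(x,i)$ give different words, and
$$|\mathcal D|=(s-1)(r+1)\geq\sqrt F.$$
Identify $\mathcal D$ with the set of digits in base $|\mathcal D|$. Let $W_{k+1}$ consist of the words
\begin{equation}\label{eq:word}
a_k\ z^{M/4-1}\ (z')^{M/4}\ d_1(q)\cdots d_{M/16}(q)\ e_1(q)\cdots e_{M/16}(q)
\end{equation}
for $0\leq q<s_{k+1}$. Here $d_1(q),d_2(q),\dots$ are the digits of $q$, least significant first. The words $e_j(q)\in\mathcal D$ are chosen so that each $x\in W_k\setminus\{a_k\}$ occurs in at least one of them. By \eqref{eq:room}, this choice is possible and the words \eqref{eq:word} are distinct.

These words have length $Mn$ and share their first half. In each of them, copies of $u_k$ and copies of $u_k'$ each fill at least a quarter of the length. Let $\X$ consist of the bi-infinite words all of whose factors occur in words of $\bigcup_kW_k$.

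\begin{lem}\label{lem:overlap}
No non-empty proper suffix of a word of $W_k$ is a prefix of a word of $W_k$.
\end{lem}

\begin{proof}
The words of $W_0$ end in $0$ and contain $11$ only as a prefix, which settles $k=0$. A word of $W_{k+1}$ consists of $a_k$ followed by constituents each of which is the letter $0$ or lies in $W_l\setminus\{a_l\}$ for some $l\leq k$. Suppose that a non-empty proper suffix of it is a prefix of a word of $W_{k+1}$. This suffix begins with a non-empty suffix $y$ of some constituent, and $y$ is a proper suffix if that constituent is the initial $a_k$.

The constituent is not $0$, since words of $W_{k+1}$ begin with $1$. So it lies in some $W_l$, and $y$ is a prefix of $a_l$. By induction, $y$ is the whole constituent and equals $a_l$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:pieces}
For $l\geq k$, every word of $W_l$ is a concatenation of words of $W_k$ and of powers of $u_k$ or $u_k'$ of length at least $n_k$.
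\end{lem}

\begin{proof}
Use induction on $l$. By \eqref{eq:word}, a word of $W_{l+1}$ is a concatenation of words of $W_l$ and of powers of $u_l$ or $u_l'$ of length at least $n_l$. Each of $u_l,u_l'$ either is one of $u_k,u_k'$, or lies in some $W_{l'}$ with $k<l'\leq l$.
\end{proof}

\subsection{Strict ergodicity}

\begin{prop}\label{prop:strict}
The subshift $\X$ is strictly ergodic, and every word of $\bigcup_kW_k$ occurs in it.
\end{prop}

\begin{proof}
Put $B_t=W_{k_t}\cup\{b_{t-1}\}$. By Lemma \ref{lem:pieces}, every word of $W_l$ with $l\geq k_t$ is a concatenation of words of $B_t$. Hence so is every word of $B_{t'}$ with $t'\geq t$. Fix $l$. For large $t$, all words of $B_t$ begin with $a_l$, so $a_l$ occurs with bounded gaps in every point of $\X$. Thus $\X$, which is non-empty by compactness, is minimal and contains every word of $\bigcup_kW_k$.

Now fix a word $x$, take $l$ with $n_l\geq|x|$, and let $t$ be large as above. For a word $y$ beginning with $a_l$, let $\Phi(y)$ count the occurrences of $x$ in $ya_l$ that start in $y$. Then $\Phi$ is additive under concatenation of such words. Put $\varphi(y)=\Phi(y)/|y|$, and let $I_t$ be the smallest interval containing $\varphi(B_t)$. By additivity, $I_{t+1}\subseteq I_t$.

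A word of $B_{t+2}$ lies in $W_{k_{t+1}}$ or in $W_{k_{t+2}}$. So it has the form \eqref{eq:word} for some $k$ with $b_t\in\{u_k,u_k'\}$ and $k\geq k_t$. It is therefore a concatenation of words of $B_t$ in which copies of $b_t$ fill at least a quarter of the length. Hence
$$I_{t+2}\subseteq\tfrac14\varphi(b_t)+\tfrac34I_t,$$
and the intervals $I_t$ shrink to a point. Apart from at most $2n_{k_t}$ letters, a factor of $\X$ of length $N$ is a concatenation of words of $B_t$. So the frequency of $x$ in it is within $|I_t|+O(n_{k_t}/N)$ of that point. This proves unique ergodicity.
\end{proof}

\subsection{Complexity bounds}

\begin{lem}\label{lem:bounds}
For $k\geq1$, with $M$ as in the construction of $W_{k+1}$:
\begin{enumerate}[(a)]
\item $p_\X(n_k/2)\leq5F_k$;
\item $p_\X(2n_k)\geq F_k$;
\item $p_\X(4jn_k)\geq\min\{s_{k+1},F_k^{j/2}\}$ for $1\leq j\leq M/16$.
\end{enumerate}
\end{lem}

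\begin{proof}
(a) By Lemma \ref{lem:pieces}, a factor of length $n_k/2$ occurs in a word $xy$, starting in $x$, where $x\in W_k\cup\{z_k,z_k'\}$ and $y$ is the first half of a word of that same set. There are at most three choices for $y$. So there are at most $3(s_k+2)n_k\leq5F_k$ factors.

(b) For each $x\in W_k$ and $1\leq i\leq n_k$, choose a factor of length $2n_k$ in which $x$ starts at position $i$. These are distinct by Lemma \ref{lem:overlap}.

(c) The factor $d_1(q)\cdots d_j(q)$ takes $\min\{s_{k+1},|\mathcal D|^j\}$ values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ergodic}]
By Proposition \ref{prop:strict} and monotonicity, it suffices to show that every power of two $N\geq n_1$ satisfies
$$p_\X(N)\leq80f(128N)\qquad\text{and}\qquad f(N)\leq16\,p_\X(1024N).$$
Write $N=jn$, where $n=n_k$, $k\geq1$, and $j\leq M/2$ is a power of $2$. Put $F=F_k\geq16$. We use \eqref{eq:inv} and Lemma \ref{lem:bounds} throughout.

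\emph{Slow case.} Here $p_\X(N)\leq5F_{k+1}=80F\leq80f(N)$. Also $f(N)\leq f(Mn/2)<16F\leq16\,p_\X(2N)$.

\emph{Fast case, upper bound.} If $M\leq128j$, then $p_\X(N)\leq5f(Mn)\leq5f(128N)$. Otherwise, submultiplicativity of $p_\X$ and the minimality of $M$ give
$$p_\X(N)\leq p_\X(n/2)^{2j}\leq(5F)^{2j}\leq F^{4j}<f(128N).$$

\emph{Fast case, lower bound.} If $M\leq512j$, then
$$f(N)\leq F_{k+1}\leq p_\X(2Mn)\leq p_\X(1024N).$$
Otherwise $M\geq1024j$. By the minimality of $M$, we have $F_{k+1}\geq f(Mn/2)>F^{M/64}$. Since $n\leq F$ and $M\leq2^{M/64}\leq F^{M/256}$,
$$s_{k+1}=\frac{F_{k+1}}{Mn}\geq F^{M/128}\geq F^{2j}.$$
Lemma \ref{lem:bounds}(c), applied with $4j$ in place of $j$, now yields
$$p_\X(16N)\geq F^{2j}\geq f(n/2)^{2j}\geq f(N).\qedhere$$
\end{proof}

\end{document}
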